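\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,22cm}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Bb}{\overline{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Sharp metric entropy for Hamilton-Jacobi equations with an arbitrary convex Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the metric entropy in ${\bf W}^{1,1}_{\rm loc}(\R^d)$ of the set of viscosity solutions, at a positive time, of
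\[
u_t(t,x)+H\big(D_xu(t,x)\big)=0,\qquad (t,x)\in(0,\infty)\times\R^d,
\]
for every strictly convex Hamiltonian $H$. No smoothness, coercivity or directional convexity is assumed. Up to a constant rescaling of $\ve$, the $\ve$-entropy equals the supremum of ${\rm volume}/({\rm height})^d$ over all sections of $H$ of diameter at least $\ve$. For uniformly directionally convex $H$, this closes the gap between the two bounds of Bianchini, Dutta and Nguyen. It also covers the Hamiltonians for which their BV estimate fails: the entropy for $H(p)=p_1^4+p_2^2$ is of order $\ve^{-5}$. The proof replaces BV regularity by a count of packings of ellipsoids placed along optimal rays.
\end{abstract}

\section{Introduction}
Let $H:\R^d\to\R$ be convex. For every Lipschitz initial datum $f$, the equation
\begin{equation}\label{HJ}
u_t(t,x)+H\big(D_xu(t,x)\big)=0,\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
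has a unique viscosity solution \cite{CL}. It is given by the Hopf-Lax formula \cite{BE}
\begin{equation}\label{HL}
u(t,x)=S_tf(x)=\min_{b\in\R^d}\big\{f(x-tb)+tH^*(b)\big\},
\end{equation}
where $H^*$ is the Legendre transform of $H$. When $H$ is strictly convex, the semigroup $S_t$ damps the oscillations of the gradient. Lax \cite{Lax} proposed to measure compactness effects of this kind by the following quantity of Kolmogorov and Tikhomirov \cite{KT}.

\begin{definition}
For a subset $F$ of a metric space $E$, the $\ve$-entropy $\mathcal H_\ve(F|E)\in[0,\infty]$ is the base $2$ logarithm of the least number of sets of diameter at most $2\ve$ needed to cover $F$.
\end{definition}

For scalar conservation laws with uniformly convex flux, the entropy of the solution set has order $\ve^{-1}$ \cite{DLG,AGN1}. Degenerate fluxes in one space dimension are treated in \cite{AGN2,CDN}, and numerical solutions in \cite{ABC}. For (\ref{HJ}), fix $m\ge0$ and $M,R,T>0$, let $\square_R=(-R,R)^d$, and set
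\[
\U_{[m,M]}=\big\{f:\ |f(0)|\le m,\ {\rm Lip}[f]\le M\big\},\qquad
S_{T,R}(\U_{[m,M]})=\big\{S_Tf|_{\square_R}:\ f\in\U_{[m,M]}\big\}.
\]
Ancona, Cannarsa and Nguyen \cite{ACN,ACN1} found the order $\ve^{-d}$ in ${\bf W}^{1,1}$ for smooth, uniformly convex Hamiltonians. To our knowledge, the most general result for $d\geq 2$ is due to Bianchini, Dutta and Nguyen \cite{BDN}. They consider a coercive, strictly convex $H\in\mathcal C^2$ which is \emph{uniformly directionally convex}: on every ball $\Bb_M=\{|p|\le M\}$,
\begin{equation}\label{udc}
\lambda_M:=\inf_{p\ne q\in\Bb_M}\left\langle\frac{DH(p)-DH(q)}{|DH(p)-DH(q)|},\frac{p-q}{|p-q|}\right\rangle>0 .
\end{equation}
They show that $DH(D_xu(t,\cdot))$ is then locally of bounded variation, and they prove
\begin{equation}\label{old}
C_1\,\Phi_M(\ve/R_1)^{-d}\le\mathcal H_\ve\Big(S_{T,R}(\U_{[m,M]})\,\Big|\,{\bf W}^{1,1}(\square_R)\Big)\le C_2\,\Psi_M(\ve/R_2)^{-d},
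\end{equation}
where
\[
\Psi_M(s)=s\min_{\substack{p,q\in\Bb_M\\|p-q|\ge s}}\frac{|DH(p)-DH(q)|}{|p-q|},\qquad
\Phi_M(s)=s\min_{|p|\le M-s/2}\ \max_{|q-p|\le s/2}\|D^2H(q)\|.
\]
This leaves two questions. First, (\ref{old}) identifies the entropy only when $\Phi_M$ and $\Psi_M$ are comparable. Second, (\ref{udc}) excludes Hamiltonians as simple as $p_1^4+p_2^2$, for which the BV regularity is false \cite[Section 5]{BDN}.

We answer both questions. The \emph{section} of $H$ with slope $b\in\R^d$ and height $h>0$ is the convex body
\[
\Sigma(b,h)=\Big\{p\in\Bb_M:\ H(p)-\langle b,p\rangle\le h+\min_{q\in\Bb_M}\big(H(q)-\langle b,q\rangle\big)\Big\}.
\]
With the convention $\sup\varnothing=0$, define
\begin{equation}\label{Theta}
\Theta_M(s)=\sup\left\{\frac{\Vol(\Sigma(b,h))}{h^d}:\ b\in\R^d,\ h>0,\ \diam\,\Sigma(b,h)\ge s\right\}.
\end{equation}
Throughout, $\Lambda\ge1$ is a Lipschitz constant of $H$ on $\Bb_{M+1}$.

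\begin{theorem}\label{main}
Let $H:\R^d\to\R$ be convex, and let $1\le r<1+1/d$. If $H$ is strictly convex on $\Bb_M$, then $\Theta_M$ is finite and
\begin{equation}\label{new}
\Theta_M(C\ve)\le\mathcal H_\ve\Big(S_{T,R}(\U_{[m,M]})\,\Big|\,{\bf W}^{1,r}(\square_R)\Big)\le\Theta_M(\ve/C)\qquad\text{for }0<\ve\le\ve_0 .
\end{equation}
The constants $C,\ve_0>0$ depend only on $d,r,m,M,R,T,\Lambda$. If $H$ is not strictly convex on $\Bb_M$, then $S_{T,R}(\U_{[m,M]})$ is not totally bounded in ${\bf W}^{1,1}(\square_R)$.
\end{theorem}

Thus the entropy in ${\bf W}^{1,1}$ is determined for every convex Hamiltonian $H(p)$. Under (\ref{udc}), the theorem shows that the upper bound in (\ref{old}) is always the sharp one (Corollary \ref{cor}). We do not claim that the range of $r$ is optimal. The same proof settles the uniform norm.

\begin{theorem}\label{sup}
Let $H:\R^d\to\R$ be convex, and set $\Theta_M^\infty(h)=\sup_b\Vol(\Sigma(b,h))/h^d$. Then
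\[
C^{-1}\,\Theta^\infty_M(\ve)\le\mathcal H_\ve\Big(S_{T,R}(\U_{[m,M]})\,\Big|\,{\bf L}^\infty(\square_R)\Big)\le C\,\Theta^\infty_M(\ve)\qquad\text{for }0<\ve\le\ve_0,
\]
with $C,\ve_0>0$ depending only on $d,m,M,R,T,\Lambda$.
\end{theorem}

For $H=0$ this is the rate $\ve^{-d}$ of \cite{KT} for Lipschitz functions. For $H=|p|^2$ it is the rate $\ve^{-d/2}$ of Bronshtein \cite{Br} for convex functions.

The idea of the upper bound is as follows. A solution is almost affine on a space-time tube around each optimal ray. The cross-section of the tube is dual to a section of $H$; it is a variant of the regions of Macbeath \cite{Mac}. A maximal disjoint family of tubes, with one value of the solution on each tube, determines the solution from above. The tubes can have any eccentricity and orientation, so listing them one at a time would cost an extra logarithm. We avoid this loss by showing that, at their own resolution, there are only $e^{O(N)}$ packings of a cube by ellipsoids of relative volume $1/N$. This count uses the method of Kleitman and Winston \cite{KW}; see also \cite{Sam}. To pass from values to gradients, we reverse time and use the fact that few optimal rays are absorbed in a short time. The latter is a version of the area estimate for backward characteristics used in \cite{BDR,BT}. The lower bound uses minima of translates of the Lagrangian along an anisotropic lattice, a construction that appears for one particular $H$ in \cite[Section 5]{BDN}.

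Section 2 contains the facts we need about the semigroup and about sections. Section 3 proves the one-sided covering estimate. Theorems \ref{main} and \ref{sup} are proved in Section 4. Section 5 treats examples without directional convexity.

\section{Notation and preliminaries}
We use the following conventions.
\begin{itemize}
\item $\Bb_\varrho$ is the closed ball of radius $\varrho$ centered at the origin, and $\Vol$ is Lebesgue measure.
\item Ellipsoids are closed and solid. The set $\lambda E$ is the dilation of an ellipsoid, or of a symmetric convex body, about its center.
\item $c$ and $C$ are positive constants which may change from line to line. They depend only on $d,r,m,M,R,\Lambda$.
\item $H(0)=0$ and $T=1$. We write $\Theta=\Theta_M$ and $\Theta^\infty=\Theta^\infty_M$.
\end{itemize}
The last convention costs no generality. Adding a constant to $H$ translates the solution set. Replacing $H$ by $TH$ turns $S_T$ into $S_1$, $\Theta(s)$ into $T^{-d}\Theta(s)$, and $\Theta^\infty(h)$ into $T^{-d}\Theta^\infty(h/T)$. These factors are absorbed by Lemma \ref{growth} below.

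\subsection{The Hopf-Lax semigroup}
Only the values of $H$ on $\Bb_M$ matter, so we work with
\[
L(b)=\max_{|p|\le M}\big\{\langle p,b\rangle-H(p)\big\}=\min_{b'\in\R^d}\big\{H^*(b')+M|b-b'|\big\}.
\]
This function is convex and $M$-Lipschitz, and $|L(b)-M|b||\le\Lambda M$. Let $f$ be $M$-Lipschitz. The second expression for $L$ shows that $H^*$ may be replaced by $L$ in (\ref{HL}). A minimizer $b$ in (\ref{HL}) also minimizes $H^*+M|\cdot-\,b|$. Hence $b\in\partial H(p)$ for some $|p|\le M$, and $|b|\le\Lambda$. Therefore $u(t,x)=S_tf(x)$ satisfies
\begin{equation}\label{HL2}
u(t,x)=\min_{b\in\R^d}\big\{f(x-tb)+tL(b)\big\},
\end{equation}
and the minimum is attained at some $|b|\le\Lambda$. In particular $u(t,\cdot)$ is $M$-Lipschitz and $|u(t,x)-f(x)|\le t\Lambda M$. The semigroup property gives
\begin{equation}\label{dpp}
u(t,z)\le u(s,y)+(t-s)\,L\Big(\frac{z-y}{t-s}\Big),\qquad 0\le s<t,\quad y,z\in\R^d.
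\end{equation}

A line $\gamma(s)=y+sb$ is an \emph{optimal ray for $f$ on $[0,t]$}, with \emph{slope} $b$, if $|b|\le\Lambda$ and $u(t,\gamma(t))=f(y)+tL(b)$. By (\ref{dpp}) it is then optimal on $[0,s]$ for all $s<t$. Every point $(t,x)$ is the endpoint of an optimal ray.

\subsection{Sections of the Hamiltonian}
We need two facts about convex bodies. By John's theorem \cite{John}, for every convex body $\Sigma\subset\R^d$ there are a point $p_0$ and a symmetric positive definite matrix $A$ with
\begin{equation}\label{john}
p_0+A\Bb_1\subseteq\Sigma\subseteq p_0+dA\Bb_1 .
\end{equation}
Next, if $X\subseteq Y$ are convex bodies in $\R^k$, then
\begin{equation}\label{ratio}
\frac{\Vol(X)}{\Vol(Y)}\le k\,\frac{\diam\,X}{\diam\,Y}.
\end{equation}
Indeed, project $Y$ along one of its diameters, and let $a$ be the $(k-1)$-volume of the image. Then $\Vol(X)\le a\,\diam\,X$. The length of the fibers of $Y$ is a concave function with maximum $\diam\,Y$, so $\Vol(Y)\ge a\,\diam\,Y/k$.

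Set $H_b(p)=H(p)-\langle b,p\rangle+L(b)$. This function is nonnegative on $\Bb_M$, and $\Sigma(b,h)=\{p\in\Bb_M:H_b(p)\le h\}$. For each $b$ fix $p_b\in\Bb_M$ with $H_b(p_b)=0$. If $H$ is strictly convex on $\Bb_M$, then $p_b$ is unique and $DL(b)=p_b$. By convexity,
\begin{equation}\label{nest}
\Sigma(b,h)\subseteq\Sigma(b,\mu h)\subseteq p_b+\mu\cdot\big(\Sigma(b,h)-p_b\big),\qquad\mu\ge1,
\end{equation}
where the last dilation is about the origin. Moreover,
\begin{equation}\label{jensen}
\frac{H(p)+H(p')}2-H\Big(\frac{p+p'}2\Big)\le h\qquad\text{for }p,p'\in\Sigma(b,h).
\end{equation}
If $H$ is strictly convex on $\Bb_M$, then (\ref{jensen}) bounds from below the heights admitted in (\ref{Theta}), so $\Theta(s)<\infty$. We write
\[
\rho(b,h)=\diam\,\Sigma(b,h),\qquad \nu(b,h)=\frac{\Vol(\Sigma(b,h))}{h^d},\qquad h_0=4\Lambda M,
\]
\[
K(b,h)=\big\{\xi\in\R^d:\ \langle p-p',\xi\rangle\le h\ \text{ for all }p,p'\in\Sigma(b,h)\big\}.
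\]

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $K(b,h)$ is a symmetric convex body which increases with $h$. It contains the ball $\Bb_{h/\rho(b,h)}$. It also contains an ellipsoid centered at $0$ of volume at least $c/\nu(b,h)$.
\item[(ii)] If $0<\kappa\le1$ and $\xi\in\kappa K(b,h)$, then
\[
0\le L(b+\xi)-L(b)-\langle p_b,\xi\rangle\le\kappa h .
\]
\item[(iii)] Let $|b|\le\Lambda$. If $h\ge h_0$, then $\Sigma(b,h)=\Bb_M$. If $h\le h_0$, then $\Sigma(b,h)$ contains a ball of radius $h/(4\Lambda)$, so that $K(b,h)\subseteq\Bb_{2\Lambda}$ and $h\le2\Lambda\rho(b,h)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Monotonicity follows from (\ref{nest}), and the ball is contained in $K(b,h)$ by definition. If $A$ is as in (\ref{john}) for $\Sigma(b,h)$, then
\begin{equation}\label{KA}
\{\xi:\ |A\xi|\le h/(2d)\}\subseteq K(b,h).
\end{equation}
This ellipsoid has volume $c\,h^d/\det A\ge c/\nu(b,h)$.

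(ii) The quantity to be estimated equals $\max_{|p|\le M}\{\langle p-p_b,\xi\rangle-H_b(p)\}$. It is nonnegative, convex in $\xi$, and zero at $\xi=0$, so it suffices to treat $\kappa=1$. For $\xi\in K(b,h)$, (\ref{nest}) gives $\langle p-p_b,\xi\rangle\le\max\{h,H_b(p)\}$, and the bound follows.

(iii) $H_b$ is $2\Lambda$-Lipschitz on $\Bb_M$, so $H_b\le h_0$ there. For $h\le h_0$, apply (\ref{nest}) with $\mu=h_0/h$.
\end{proof}

\begin{lemma}\label{growth}
For all $\lambda\ge1$ and $s,h>0$,
\begin{equation}\label{gr}
\Theta(\lambda s)\le C\lambda^{-d}\Theta(s),\qquad
\lambda^{-d}\Theta^\infty(h)\le\Theta^\infty(\lambda h)\le C\lambda^{-d/2}\Theta^\infty(h).
\end{equation}
In particular, $\Theta(s)\ge cs^{-d}$ for $s\le2M$, and $\Theta^\infty(h)\ge ch^{-d/2}$ for $h\le h_0$.
\end{lemma}
\begin{proof}
Fix $(b,h)$ and let $p_0,A$ be as in (\ref{john}) for $\Sigma(b,h)$. The convex function $F(z)=H_b(p_0+Az)/h$ maps $\Bb_1$ into $[0,1]$. Let $z_0$ maximize $F(z)-4|z|^2$ on $\Bb_1$. Then $|z_0|\le1/2$ and
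\[
F(z_0+\zeta)\le F(z_0)+8\langle z_0,\zeta\rangle+4|\zeta|^2\qquad\text{for }|\zeta|\le1/2 .
\]
Hence $H$ is differentiable at $p_1=p_0+Az_0$, and $b'=DH(p_1)$ satisfies $H_{b'}(p_1+A\zeta)\le4h|\zeta|^2$ for $|\zeta|\le1/2$. For $0<\delta\le1/2$, the section $\Sigma(b',4\delta^2h)$ therefore contains $p_1+\delta A\Bb_1$. This yields
\[
\rho(b',4\delta^2h)\ge\frac\delta d\,\rho(b,h),\qquad\nu(b',4\delta^2h)\ge(4d\delta)^{-d}\,\nu(b,h).
\]
The choice $\delta=d/\lambda$ proves the bound on $\Theta$ for $\lambda\ge2d$. For $\lambda<2d$ it holds because $\Theta$ is nonincreasing. The choice $4\delta^2=1/\lambda$ proves the upper bound on $\Theta^\infty(\lambda h)$, and the lower bound follows from (\ref{nest}). The last statement follows from (\ref{gr}) and $\Sigma(0,h_0)=\Bb_M$.
\end{proof}

By (\ref{gr}), a constant factor in front of $\Theta$ can always be traded for a constant factor in its argument.

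Suppose now that $H$ is strictly convex on $\Bb_M$. The function $h\mapsto\rho(b,h)$ is continuous by (\ref{nest}), tends to $0$ as $h\to0$, and equals $2M$ for large $h$. For $0<s<2M$ and $b\in\R^d$ we may thus fix $h_s(b)>0$ with
\[
\rho(b,h_s(b))=s .
\]

\begin{lemma}\label{scales}
Let $H$ be strictly convex on $\Bb_M$ and set $\alpha=d/(d+1)$. For $b\in\R^d$, $0<s<2M$, $0<\tau\le1$ and $\mu\ge1$,
\begin{align}
\nu\big(b,\mu\tau h_s(b)\big)&\le C\mu^{-\alpha}\,\Theta(\tau^\alpha s),\label{fw}\\
\tau^{-d}\,\nu\big(b,\mu h_s(b)/\tau\big)&\le C\mu^{-\alpha}\,\Theta(\tau^\alpha s).\label{bw}
\end{align}
\end{lemma}
\begin{proof}
Write $h=h_s(b)$. Note that $\nu(b,h)\le\Theta(s)$ and $d-\alpha=d\alpha$. We claim that, for $\lambda\ge1$,
\begin{equation}\label{two}
\nu(b,\lambda h)\le C\lambda^{-\alpha}\Theta(s),\qquad\nu(b,h/\lambda)\le C\,\Theta(\lambda^{-\alpha}s).
\end{equation}
If $\rho(b,\lambda h)\ge\lambda^{1/(d+1)}s$, the first bound follows from (\ref{Theta}) and (\ref{gr}). Otherwise, apply (\ref{ratio}) to the second inclusion in (\ref{nest}) to get $\nu(b,\lambda h)\le d\lambda^{-\alpha}\nu(b,h)$.

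If $\rho(b,h/\lambda)\ge\lambda^{-\alpha}s$, the second bound follows from (\ref{Theta}). Otherwise, apply (\ref{ratio}) to $\Sigma(b,h/\lambda)\subseteq\Sigma(b,h)$ to get
\[
\nu(b,h/\lambda)\le d\lambda^{d-\alpha}\nu(b,h)\le d\lambda^{d\alpha}\Theta(s)\le C\,\Theta(\lambda^{-\alpha}s).
\]
This proves (\ref{two}).

By (\ref{gr}) we have $\Theta(s)\le C\tau^{d\alpha}\Theta(\tau^\alpha s)$. Together with the first bound in (\ref{two}), this gives (\ref{bw}), and also (\ref{fw}) when $\mu\tau\ge1$. When $\mu\tau<1$, the second bound in (\ref{two}) gives $\nu(b,\mu\tau h)\le C\Theta((\mu\tau)^\alpha s)\le C\mu^{-d\alpha}\Theta(\tau^\alpha s)$.
\end{proof}

\section{A one-sided covering estimate for $S_1$}
In this section $H$ is only assumed to be convex. Our goal is the following result, in which the accuracy may depend on the slope of the optimal ray.

\begin{theorem}\label{onesided}
Let $n\ge1$, and let $h:\Bb_\Lambda\to(0,\infty)$ satisfy
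\begin{equation}\label{hyp}
\nu\big(b,\mu h(b)\big)\le n\mu^{-1/2}\qquad\text{for all }|b|\le\Lambda,\ \mu\ge1 .
\end{equation}
Then $\U_{[m,M]}$ can be partitioned into at most $e^{Cn}$ classes with the following property. If $f,g$ lie in the same class, and an optimal ray for $f$ on $[0,1]$ has slope $b$ and ends at $x\in\square_R$, then
\[
S_1g(x)\le S_1f(x)+h(b).
\]
\end{theorem}

The proof rests on two lemmas. For a cube $Q\subset\R^k$ and $N\ge1$, an \emph{$N$-packing} is a family of pairwise disjoint ellipsoids contained in $Q$, each of volume $\Vol(Q)/N$.

\begin{lemma}\label{pack}
The $N$-packings can be partitioned into at most $e^{C_kN}$ classes with the following property. The packings of one class have the same cardinality, and they can be enumerated so that any two of them, $(E_i)$ and $(E_i')$, satisfy $E_i\subseteq4E_i'$ for every $i$.
\end{lemma}
\begin{proof}
In this proof the constants depend only on $k$. Assume $\Vol(Q)=1$ and put $n=2^kN$. Call two ellipsoids \emph{close} if $E\subseteq2E'$ and $E'\subseteq2E$. Let $\mathcal E$ be a maximal family of ellipsoids in $Q$, of volume $1/n$, in which no two distinct members are close.

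\smallskip\noindent{\bf 1.} An ellipsoid of volume $\lambda/n$, with $\lambda\geq 1$, contains at most $C\lambda^{k+k^2}$ members of $\mathcal E$. To see this, map it affinely onto $\Bb_1$. The members inside it take the form $z+A\Bb_1$, with $A$ symmetric, $|z|\le1$, $0<A\le{\bf I}_k$ and $\det A=1/\lambda$. Hence $A\ge{\bf I}_k/\lambda$, and two of them with $|z-z'|+\|A-A'\|\le1/\lambda$ would be close. The bound follows. In particular $\mathcal E$ is finite.

Suppose that $E,E'\in\mathcal E$ and $\Vol(E\cap E')\ge1/(\lambda n)$. In affine coordinates in which $E=\Bb_1$, (\ref{ratio}) applied to $E\cap E'\subseteq E'$ gives $\diam\,E'\le2k\lambda$. So $E'\subseteq(2k+1)\lambda E$. For a given $E$ there are therefore at most $C_1\lambda^a$ such $E'$, where $a=k(k+k^2)$ and $C_1\geq1$.

\smallskip\noindent{\bf 2.} Let $\mathcal V\subseteq\mathcal E$ have $\mu n$ members, with $\mu\ge2C_1$. By the Cauchy-Schwarz inequality,
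\[
\sum_{E,E'\in\mathcal V}\Vol(E\cap E')=\int_Q\Big(\sum_{E\in\mathcal V}\chi_E\Big)^2dx\ge\mu^2 .
\]
So some $E\in\mathcal V$ satisfies $\sum_{E'\in\mathcal V}\Vol(E\cap E')\ge\mu/n$. Define $\lambda\geq1$ by $C_1\lambda^a=\mu/2$. By step 1, the terms of size at least $1/(\lambda n)$ contribute at most $\mu/(2n)$ to this sum. Hence $E$ meets at least
\begin{equation}\label{degree}
\lambda\mu/2=c_1\mu^{1+2\beta},\qquad\beta=1/(2a),
\end{equation}
members of $\mathcal V$.

\smallskip\noindent{\bf 3.} Choose $\mu_0\ge2C_1$ so that $\exp(-c_1\mu^\beta)\le\frac12\mu^{-1-\beta}$ for $\mu\ge\mu_0$. Let $\varphi(\mu)=1$ for $\mu\le\mu_0$ and $\varphi(\mu)=\mu^{-1-\beta}$ for $\mu>\mu_0$. The function $\varphi$ is nonincreasing, and
\[
I(j):=\int_0^j\varphi(t/n)\,dt\le Cn\qquad\text{for all }j\geq0 .
\]
We prove by induction on $j$ that any $\mathcal V\subseteq\mathcal E$ with $j$ members has at most $e^{I(j)}$ subfamilies of pairwise disjoint ellipsoids. If $\mu=j/n\le\mu_0$, this holds because $2^j\le e^j$. Otherwise take $E$ as in step 2, and let $D$ be the number of members of $\mathcal V$ that it meets. Count separately the subfamilies that omit $E$ and those that contain it. By (\ref{degree}) and the inequality $e^{-t}\le1-t/2$ on $[0,1]$, their total number is at most
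\[
e^{I(j-1)}+e^{I(j-D)}\le e^{I(j)}\big(e^{-\varphi(\mu)}+e^{-D\varphi(\mu)}\big)\le e^{I(j)}\Big(1-\frac{\varphi(\mu)}2+e^{-c_1\mu^\beta}\Big)\le e^{I(j)} .
\]
Thus $\mathcal E$ has at most $e^{Cn}$ subfamilies of pairwise disjoint ellipsoids.

\smallskip\noindent{\bf 4.} For ellipsoids, $E\subseteq F$ implies $\lambda E\subseteq\lambda F$ when $\lambda\ge1$. This follows from the identity $z+\lambda e=\frac{\lambda+1}2(z+e)-\frac{\lambda-1}2(z-e)$, with $z$ the center of $E$. If $E$ belongs to an $N$-packing, then by maximality $\frac12E$ is close to some $\widehat E\in\mathcal E$, and so $\widehat E\subseteq E\subseteq4\widehat E$. Each packing thus yields a subfamily of pairwise disjoint members of $\mathcal E$. Put two packings in the same class when they yield the same subfamily $(\widehat E_i)$. Then $E_i\subseteq4\widehat E_i\subseteq4E_i'$.
\end{proof}

The second lemma is a quantitative form of a classical fact \cite{CS}: at an interior point of an optimal ray, the solution is controlled from both sides.

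\begin{lemma}\label{tube}
Let $\gamma^*$ be a line with slope $b$, and let $h>0$. Set $K=K(b,h)$ and $a(t,z)=\langle p_b,z\rangle-tH(p_b)$. Let $f$ be $M$-Lipschitz and $u(t,\cdot)=S_tf$. Suppose that $\gamma$ is an optimal ray for $f$ on $[0,1]$ with $\gamma(t)-\gamma^*(t)\in\frac18K$ for $t=0,1$. Put $\omega=f(\gamma(0))-a(0,\gamma(0))$. Then, for $t\in[\frac14,\frac34]$ and $z\in\gamma^*(t)+\frac18K$,
\begin{gather}
|u(t,z)-a(t,z)-\omega|\le h,\label{flat}\\
u(t,z)+(1-t)\,L\Big(\frac{\gamma(1)-z}{1-t}\Big)\le u(1,\gamma(1))+h.\label{almost}
\end{gather}
\end{lemma}
\begin{proof}
The function $w=u-a$ satisfies (\ref{dpp}) with $L$ replaced by $\widetilde L(q)=L(q)-\langle p_b,q\rangle+H(p_b)$. We have $\widetilde L\ge0$ everywhere, and $\widetilde L\le h$ on $b+K$ by Lemma \ref{basic}(ii). The vectors $q_0=(z-\gamma(0))/t$ and $q_1=(\gamma(1)-z)/(1-t)$ both lie in $b+K$. Since $\gamma$ is optimal and $\widetilde L\geq0$, we have $w(1,\gamma(1))\geq\omega$. Hence
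\[
\omega\le w(1,\gamma(1))\le w(t,z)+(1-t)\widetilde L(q_1)\le\omega+t\widetilde L(q_0)+(1-t)\widetilde L(q_1)\le\omega+h .
\]
Both estimates follow from this chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Replace $h(b)$ by the largest number $2^{-j}h_0$, $j\in\{0,1,\dots\}$, which does not exceed $h(b)/4$. By (\ref{nest}) and Lemma \ref{basic}(iii), (\ref{hyp}) remains true after multiplying $n$ by a constant. It now suffices to prove the conclusion with $4h(b)$ in place of $h(b)$. Taking $\mu=h_0/h(b)$ in (\ref{hyp}) gives $h(b)\ge cn^{-2}$, so $h$ takes finitely many values.

\smallskip\noindent{\bf Step 1.} We associate a packing to each datum. By Lemma \ref{basic}(i), we can choose ellipsoids $W(b)\subseteq\frac1{64}K(b,h(b))$, centered at $0$, all of the same volume $c/n$. Let $\|\cdot\|_b$ be the norm with unit ball $W(b)$. To a line $\gamma$ with slope $b\in\Bb_\Lambda$ we attach the ellipsoid
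\[
E(\gamma)=\Big\{(t,\gamma(t)+\xi):\ 16\big(t-\tfrac12\big)^2+\|\xi\|_b^2\le1\Big\}\subset\R^{1+d},
\]
and we call $h(b)$ the height of $\gamma$. All these ellipsoids have the same volume, a constant multiple of $1/n$. By Lemma \ref{basic}(iii), those with $\gamma(1)\in\square_R$ lie in a fixed cube.

Given $f\in\U_{[m,M]}$, consider its optimal rays on $[0,1]$ that end in $\square_R$. Go through the values of $h$ in increasing order. At each stage, keep selecting rays of the current height whose ellipsoids are disjoint from all those already selected, until none is left. The selected ellipsoids form an $N$-packing with $N\le Cn$. By construction,
\begin{equation}\label{greedy}
\begin{gathered}
\text{the ellipsoid of any optimal ray $\gamma$ ending in $\square_R$ meets the ellipsoid}\\
\text{of a selected ray whose height is at most that of $\gamma$.}
\end{gathered}
\end{equation}
Lemma \ref{pack} partitions $\U_{[m,M]}$ into at most $e^{Cn}$ classes. Fix one class $\mathcal C$. The rays selected for $f\in\mathcal C$ are $\gamma_1^f,\dots,\gamma_J^f$, with $J\le Cn$, and $E(\gamma_i^f)\subseteq4E(\gamma_i^g)$ for all $f,g\in\mathcal C$.

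\smallskip\noindent{\bf Step 2.} We show that on each ellipsoid all solutions of the class are close to the same affine function, up to an additive constant. For each $i$, let $\gamma_i^*$ be a ray of least height among the $\gamma_i^f$, $f\in\mathcal C$. Let $b_i$ be its slope and $h_i=h(b_i)$. Relabel so that $h_1\le\dots\le h_J$, and set
\[
a_i(t,z)=\langle p_{b_i},z\rangle-tH(p_{b_i}),\qquad\omega_i(f)=f(\gamma_i^f(0))-a_i(0,\gamma_i^f(0)).
\]
Note that $|\omega_i(f)|\le C$. The inclusion $E(\gamma_i^f)\subseteq4E(\gamma_i^*)$ gives
\begin{equation}\label{inside}
E(\gamma_i^f)\subseteq\big\{(t,z):\ t\in[\tfrac14,\tfrac34],\ z\in\gamma_i^*(t)+4W(b_i)\big\}.
\end{equation}
In particular, $\gamma_i^f-\gamma_i^*$ belongs to $4W(b_i)$ at $t=\frac14$ and $t=\frac34$. Being affine in $t$, it belongs to $8W(b_i)\subseteq\frac18K(b_i,h_i)$ at $t=0$ and $t=1$. Since $K(b_i,\cdot)$ is increasing, (\ref{flat}) applies with any height $\eta\ge h_i$. Thus, for all $f\in\mathcal C$ and $\eta\geq h_i$,
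\begin{equation}\label{allflat}
|S_tf(z)-a_i(t,z)-\omega_i(f)|\le\eta\qquad\text{for }t\in[\tfrac14,\tfrac34],\quad z\in\gamma_i^*(t)+\tfrac18K(b_i,\eta).
\end{equation}

\smallskip\noindent{\bf Step 3.} We count the possible values of the integers $\lfloor\omega_i(f)/h_i\rfloor$. Put $Z_i(\eta)=\gamma_i^*(\frac12)+\frac18K(b_i,\eta)$. Let $\mu_i$ be the least $\mu\in\{1,2,4,\dots\}$ such that
\[
\text{either}\quad\mu h_i\ge h_0,\qquad\text{or}\quad Z_i(\mu h_i)\cap Z_j(\mu h_i)\ne\varnothing\ \text{ for some }j<i.
\]
Fix $\mu=2^l$. The sets $Z_i(\mu h_i)$ with $\mu_i>\mu$ are pairwise disjoint, because $Z_j(\mu h_j)\subseteq Z_j(\mu h_i)$ for $j<i$. They lie in a fixed cube by Lemma \ref{basic}(iii). Each has volume at least $c\mu^{1/2}/n$ by Lemma \ref{basic}(i) and (\ref{hyp}). So there are at most $Cn2^{-l/2}$ of them, and
\begin{equation}\label{logs}
\sum_{i=1}^J\log_2\mu_i=\sum_{l\ge0}\#\{i:\ \mu_i>2^l\}\le Cn .
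\end{equation}

Once $\lfloor\omega_j(f)/h_j\rfloor$ is prescribed for all $j<i$, the integer $\lfloor\omega_i(f)/h_i\rfloor$ can take at most $C\mu_i$ values. If $\mu_ih_i\ge h_0$, this follows from $|\omega_i(f)|\le C$. Otherwise fix $j<i$ and $z\in Z_i(\mu_ih_i)\cap Z_j(\mu_ih_i)$, independently of $f$. Applying (\ref{allflat}) to both indices with $\eta=\mu_ih_i$ gives
\[
\big|\omega_i(f)-\omega_j(f)+a_i(\tfrac12,z)-a_j(\tfrac12,z)\big|\le2\mu_ih_i,
\]
and $\omega_j(f)$ is known up to an error $h_j\le h_i$. By (\ref{logs}), the values of these $J$ integers split $\mathcal C$ into at most $\prod_i(C\mu_i)\le e^{Cn}$ subclasses.

\smallskip\noindent{\bf Step 4.} Let $f,g$ lie in the same subclass, so that $|\omega_i(f)-\omega_i(g)|\le h_i$. By (\ref{inside}) and (\ref{allflat}),
\[
|S_tg(z)-S_tf(z)|\le3h_i\qquad\text{for }(t,z)\in E(\gamma_i^f).
\]
Let $\gamma$ be an optimal ray for $f$ with slope $b$ and $x=\gamma(1)\in\square_R$. By (\ref{greedy}) there are an index $i$ with $h_i\le h(b)$ and a point $(t,z)\in E(\gamma)\cap E(\gamma_i^f)$. Use (\ref{dpp}) for $g$, and then (\ref{almost}) with $\gamma^*=\gamma$, to obtain
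\[
S_1g(x)\le S_tf(z)+3h(b)+(1-t)\,L\Big(\frac{x-z}{1-t}\Big)\le S_1f(x)+4h(b).\qedhere
\]
\end{proof}

\section{Metric entropy for $S_T$}
We first compare Theorem \ref{main} with the earlier results. The proofs of Theorems \ref{main} and \ref{sup} occupy the two subsections that follow.

\begin{corollary}\label{cor}
Let $H\in\mathcal C^1(\R^d)$ be strictly convex with $\lambda_M>0$. Then, for small $\ve>0$,
\[
c\,\Psi_M(C\ve)^{-d}\le\mathcal H_\ve\Big(S_{T,R}(\U_{[m,M]})\,\Big|\,{\bf W}^{1,1}(\square_R)\Big)\le C\,\Psi_M(\ve/C)^{-d},
\]
where the constants now depend also on $T$ and $\lambda_M$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, it suffices to show that $c\Psi_M(s)^{-d}\le\Theta(s)\le C\Psi_M(s/2)^{-d}$ for $0<s\le M$. Write $\lambda=\lambda_M\le1$.

Let a section of height $h$ have diameter $\rho\ge s$, attained at $\bar p\pm\frac\rho2e$ with $|e|=1$. By (\ref{jensen}) and (\ref{udc}),
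\[
h\ge\frac12\int_{\rho/4}^{\rho/2}\big\langle DH(\bar p+te)-DH(\bar p-te),e\big\rangle\,dt\ge\frac{\lambda\rho}8\,\Psi_M(s/2).
\]
The volume of the section is at most $C\rho^d$, which gives the upper bound on $\Theta(s)$.

Conversely, let $p,q$ attain the minimum that defines $\Psi_M(s)$. Put $\sigma=|q-p|\geq s$, $e=(q-p)/\sigma$, $\beta=|DH(q)-DH(p)|$ and $b=DH(p)$. Let $p'\in\Bb_M$ be within distance $\lambda\sigma/8$ of $(p+q)/2$. The unit vectors in the directions of $p'-p$ and $q-p'$ are within $\lambda/2$ of $e$. So (\ref{udc}) gives $\langle DH(q)-DH(p'),e\rangle\ge0$ and
\[
\frac\lambda2\,|DH(p')-DH(p)|\le\langle DH(p')-DH(p),e\rangle\le\langle DH(q)-DH(p),e\rangle\le\beta .
\]
Hence $H_b(p')\le\langle DH(p')-DH(p),p'-p\rangle\le2\beta\sigma/\lambda$. Likewise $H_b(q)\le\beta\sigma$. The section $\Sigma(b,2\beta\sigma/\lambda)$ therefore has diameter at least $\sigma$ and volume at least $c\sigma^d$. Thus $\Theta(\sigma)\ge c\beta^{-d}$, and (\ref{gr}) yields $\Theta(s)\ge c(\sigma/s)^d\beta^{-d}=c\Psi_M(s)^{-d}$.
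\end{proof}

\begin{remark}
If $H$ is uniformly convex, (\ref{jensen}) gives $h\ge c\rho(b,h)^2$, and so $\Theta(s)\le Cs^{-d}$. With Lemma \ref{growth}, this recovers the order $\ve^{-d}$ of \cite{ACN} without any differentiability of $H$.
\end{remark}

\subsection{Upper estimates}
\begin{proof}[Proof of the upper estimate in Theorem \ref{sup}]
By Lemma \ref{growth}, the constant function $h\equiv\ve$ satisfies (\ref{hyp}) with $n=C\Theta^\infty(\ve)\ge1$. By Theorem \ref{onesided}, applied to $(f,g)$ and to $(g,f)$, two data in the same class satisfy $|S_1f-S_1g|\le\ve$ on $\square_R$.
\end{proof}

To control gradients, we use rays that remain optimal after time $1$. For $0<\tau\le1$, let $G_\tau(f)$ be the set of points $\gamma(1)$, where $\gamma$ ranges over the optimal rays for $f$ on $[0,1+\tau]$. This set is closed. The next estimate is of a known type \cite{BDR,BT}; we include a proof because $L$ need not be strictly convex.

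\begin{lemma}\label{life}
If $f$ is $M$-Lipschitz, then $\Vol\big(\square_R\setminus G_\tau(f)\big)\le C\tau$.
\end{lemma}
\begin{proof}
We may assume $\tau\Lambda<R$. Let $X=[-R+\tau\Lambda,R-\tau\Lambda]^d$ and $Y=X+\Bb_{2\Lambda}$. Set
\[
L'=L+{\rm dist}(\cdot,\Bb_\Lambda),\qquad\phi(y;t,x)=f(y)+tL'\Big(\frac{x-y}t\Big).
\]
By (\ref{HL2}), the minimizers of $\phi(\cdot\,;t,x)$ are exactly the starting points of the optimal rays ending at $(t,x)$. For $x\in X$ and $t=1+\tau$ they lie in $Y$.

Let $(y_j)$ be dense in $Y$ and fix $k$. Let $X_i$ be the set of $x\in X$ for which $i$ is the least index minimizing $\phi(y_j;1+\tau,x)$ over $j\le k$. For $x\in X_i$, put $b=(x-y_i)/(1+\tau)$ and $z=y_i+b$. Convexity of $L'$ gives
\[
\phi(y_j;1+\tau,x)\le\phi(y_j;1,z)+\tau L'(b),
\]
with equality for $j=i$. So $i$ is also the least index minimizing $\phi(y_j;1,z)$ over $j\le k$. The sets $y_i+(X_i-y_i)/(1+\tau)$ are therefore pairwise disjoint, and their union $Z_k$ has volume $(1+\tau)^{-d}\Vol(X)$.

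The sets $Z_k$ lie in a fixed bounded set. Hence the set $Z$ of points that belong to infinitely many $Z_k$ has volume at least $(1+\tau)^{-d}\Vol(X)$. By compactness and density, each $z\in Z$ has the form $y+(x-y)/(1+\tau)$, where $x\in X$ and $y$ minimizes $\phi(\cdot\,;1+\tau,x)$. Thus $z\in G_\tau(f)$ and $|z-x|\le\tau\Lambda$. We conclude that
\[
\Vol\big(\square_R\cap G_\tau(f)\big)\ge(1+\tau)^{-d}(2R-2\tau\Lambda)^d\geq(2R)^d-C\tau.\qedhere
\]
\end{proof}

\begin{proposition}\label{weak}
Let $H$ be strictly convex on $\Bb_M$, let $0<s<2M$ and $0<\tau\le1$, and set $\alpha=d/(d+1)$. Then $\U_{[m,M]}$ can be partitioned into at most $\exp(C\Theta(\tau^\alpha s))$ classes such that, for $f,g$ in the same class, $u=S_1f$ and $v=S_1g$ satisfy
\[
\|u-v\|_{{\bf L}^\infty(\square_R)}\le2\Lambda s,\qquad\Vol\big(\{x\in\square_R:\ |Du-Dv|>3s\}\big)\le C\tau .
\]
\end{proposition}
\begin{proof}
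We apply Theorem \ref{onesided} twice and take the common refinement of the two partitions. In both cases $n=C\Theta(\tau^\alpha s)$, which is at least $1$ by Lemma \ref{growth}.

\smallskip\noindent{\bf 1.} By (\ref{fw}) and $\alpha\ge1/2$, the function $b\mapsto\tau h_s(b)$ satisfies (\ref{hyp}). We obtain a partition such that, for $f,g$ in the same class and $x\in\square_R$,
\begin{equation}\label{e1}
v(x)-u(x)\le\tau h_s(b)
\end{equation}
whenever $b$ is the slope of an optimal ray for $f$ on $[0,1]$ ending at $x$. Lemma \ref{basic}(iii) gives $h_s(b)\le2\Lambda s$ for $|b|\le\Lambda$. Exchanging $f$ and $g$ then yields the ${\bf L}^\infty$ bound.

\smallskip\noindent{\bf 2.} Now reverse time. Put $\check f(x)=-S_{1+\tau}f(-x)$, so that $\check f\in\U_{[m+2\Lambda M,M]}$. By (\ref{HL2}) and (\ref{dpp}),
\[
S_\tau\check f(-x)=\min_{b}\big\{\tau L(b)-S_{1+\tau}f(x+\tau b)\big\}\ge-S_1f(x).
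\]
If an optimal ray for $f$ on $[0,1+\tau]$ passes through $(1,x)$, then equality holds and the minimum is attained at its slope.

The map $S_\tau$ is the time-one map of the Hamiltonian $\tau H$, which still has Lipschitz constant $\Lambda$. The section of $\tau H$ with slope $\tau b$ and height $\eta$ is $\Sigma(b,\eta/\tau)$. By (\ref{bw}), the function $q\mapsto h_s(q/\tau)$ satisfies (\ref{hyp}) for $\tau H$. Apply Theorem \ref{onesided} to $\tau H$ and the data $\check f$. We obtain a partition such that, for $f,g$ in the same class and $x\in\square_R$,
\begin{equation}\label{e2}
-u(x)\le S_\tau\check f(-x)\le S_\tau\check g(-x)+h_s(b')=-v(x)+h_s(b')
\end{equation}
whenever $b'$ is the slope of an optimal ray for $g$ on $[0,1+\tau]$ passing through $(1,x)$.

\smallskip\noindent{\bf 3.} Let $f,g$ lie in the same class of both partitions. We have $Du=Dv$ almost everywhere on $\{u=v\}$. By symmetry and Lemma \ref{life}, it therefore suffices to prove $|Du(x)-Dv(x)|\le3s$ at the points
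\[
x\in\square_R\cap G_\tau(\min\{f,g\})\cap G_\tau(g)
\]
where $u(x)<v(x)$ and both functions are differentiable.

Let $b$ and $b'$ be the slopes of optimal rays on $[0,1+\tau]$ through $(1,x)$, for $\min\{f,g\}$ and for $g$ respectively. Since $S_1\min\{f,g\}=\min\{u,v\}$ and $u(x)<v(x)$, the first ray is optimal for $f$ on $[0,1]$. By (\ref{e1}) and (\ref{e2}),
\[
v(x)-u(x)\le\eta:=\min\{\tau h_s(b),h_s(b')\}.
\]
For every $\xi\in\R^d$, (\ref{dpp}) gives
\begin{align*}
v(x+\xi)&\le v(x)+L(b'+\xi)-L(b'),\\
u(x)+\tau L(b)=S_{1+\tau}\min\{f,g\}(x+\tau b)&\le v(x+\xi)+\tau L(b-\xi/\tau).
\end{align*}
The first inequality shows that $Dv(x)=DL(b')=p_{b'}$. In the same way $Du(x)=p_b$. Now take $|\xi|=\eta/s$. By Lemma \ref{basic}(i) and (ii),
\[
L(b'+\xi)-L(b')\le\langle p_{b'},\xi\rangle+\eta,\qquad\tau\big[L(b-\xi/\tau)-L(b)\big]\le-\langle p_b,\xi\rangle+\eta .
\]
Combining these inequalities, we get $\langle p_b-p_{b'},\xi\rangle\le v(x)-u(x)+2\eta\le3\eta$. Since the direction of $\xi$ is arbitrary, $|p_b-p_{b'}|\le3s$.
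\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{main}]
Since $r<1/\alpha$, we can fix $\theta$ with $\alpha<\theta<1/r$. Let $0<s<2M$ and $s_j=2^{j\theta}s$. For each $j\ge0$ with $s_j<2M$, apply Proposition \ref{weak} with parameters $s_j$ and $\tau=2^{-j}$. Take the common refinement of these partitions. By (\ref{gr}), the logarithm of the number of its classes is at most
\[
C\sum_{j\ge0}\Theta\big(2^{j(\theta-\alpha)}s\big)\le C\,\Theta(s).
\]
Let $u,v$ come from the same class. Then $\|u-v\|_{{\bf L}^\infty(\square_R)}\le2\Lambda s$. The set where $|Du-Dv|>3s_j$ has volume at most $C2^{-j}$ for every $j\geq0$, since it is empty when $s_j\ge2M$. As $\theta r<1$,
\[
\int_{\square_R}|Du-Dv|^r\,dx\le Cs^r+C\sum_{j\ge0}2^{-j}s_{j+1}^r\le Cs^r .
\]
Each class thus has diameter at most $Cs$ in ${\bf W}^{1,r}(\square_R)$. Choosing $s=c\ve$ bounds the entropy by $C\Theta(c\ve)$. By (\ref{gr}), this is at most $\Theta(\ve/C)$ for a larger $C$.
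\end{proof}

\subsection{Lower estimates}
Here $H$ is any convex Hamiltonian. Each section produces a large separated family of solutions.

\begin{proposition}\label{low}
There is a constant $C_0$ such that, whenever $\nu(b,h)\ge C_0$, the set $S_{1,R}(\U_{[0,M]})$ contains at least $e^{c\nu(b,h)}$ functions any two of which satisfy
\[
\|Du-Dv\|_{{\bf L}^1(\square_R)}\ge c\,\rho(b,h),\qquad\|u-v\|_{{\bf L}^\infty(\square_R)}\ge h/2 .
\]
\end{proposition}
\begin{proof}
{\bf 1.} Let $p_0,A$ be as in (\ref{john}) for $\Sigma(b,h)$. Let $a_1\ge\dots\ge a_d$ be the eigenvalues of $A$, and use coordinates in a corresponding orthonormal basis $e_1,\dots,e_d$. With $\ell_j=h/a_j$ we have
\begin{equation}\label{ell}
\nu(b,h)\le\frac C{\ell_1\cdots\ell_d}\le\frac{C}{\ell_1^{d}},\qquad\rho(b,h)\le\frac{2dh}{\ell_1}.
\end{equation}
Consider
\[
F(\xi)=L(b+\xi)-L(b)-\langle p_0,\xi\rangle=\max_{|p|\le M}\big\{\langle p-p_0,\xi\rangle-H_b(p)\big\}.
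\]
Restricting $p$ to $p_0+A\Bb_1$ gives $F(\xi)\ge|A\xi|-h$. The box $P=\{\xi:|\xi_j|\le\ell_j/(2d^2)\}$ lies in $K(b,h)$ by (\ref{KA}). On $P$ we have $\langle p_b-p_0,\xi\rangle\le h$, so $F\le2h$ there by Lemma \ref{basic}(ii). For $k\in\mathbb Z^d$ let $z_k=5\sum_jk_j\ell_je_j$. Then
\begin{equation}\label{sep}
F(\xi+z_k)\ge5h-\frac h2-h\ge F(\xi)+h\qquad\text{for }\xi\in P,\ k\ne0 .
\end{equation}

\smallskip\noindent{\bf 2.} For $\sigma:\mathbb Z^d\to\{0,1\}$, put $\kappa_k=\langle p_0,z_k\rangle-L(b)+\sigma_kh$ and
\[
f_\sigma(y)=\inf_k\big\{\kappa_k+M|y+b-z_k|\big\}.
\]
This function is finite because $|p_0|\le M$, and it is $M$-Lipschitz. Since $L$ is $M$-Lipschitz, (\ref{HL2}) gives
\[
u_\sigma(x):=S_1f_\sigma(x)=\inf_k\big\{\kappa_k+L(x+b-z_k)\big\}=\langle p_0,x\rangle+\inf_k\big\{F(x-z_k)+\sigma_kh\big\}.
\]
By (\ref{sep}), for $x\in z_k+P$ the last infimum is attained at the index $k$. Hence
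\begin{equation}\label{diff}
u_\sigma-u_{\sigma'}=(\sigma_k-\sigma_k')\,h\qquad\text{on }z_k+P .
\end{equation}

\smallskip\noindent{\bf 3.} Let $R_0=R/\sqrt d$, so that the box $\{|x_j|<R_0\}$ lies in $\square_R$. By (\ref{ell}), we have $\ell_1\le R_0/30$ if $C_0$ is large. Let
\[
\mathcal I=\big\{k\in\mathbb Z^d:\ k_1\text{ is even},\ \ 5|k_j|\ell_j\le R_0/2\ \text{ for all }j\big\}.
\]
Then $\#\mathcal I=n_1\cdots n_d$ with $n_j\ge\max\{1,c/\ell_j\}$, and so $\#\mathcal I\ge c\,\nu(b,h)$. We use only sequences $\sigma$ that vanish outside $\mathcal I$.

Put $w_j=\min\{\ell_j/(2d^2),R_0/4\}$, and note that $n_jw_j\ge c$. The boxes
\[
Q_k=z_k+\big\{\xi:\ 0\le\xi_1\le5\ell_1,\ \ |\xi_j|\le w_j\ \text{ for }j\ge2\big\},\qquad k\in\mathcal I,
\]
are pairwise disjoint and contained in $\square_R$. Suppose $\sigma_k\ne\sigma_k'$. By (\ref{diff}), $|u_\sigma-u_{\sigma'}|$ equals $h$ on the face $\xi_1=0$ of $Q_k$. It equals $0$ on the face $\xi_1=5\ell_1$, because $k_1+1$ is odd. Therefore
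\[
\int_{Q_k}|Du_\sigma-Du_{\sigma'}|\,dx\ge h\,w_2\cdots w_d .
\]

By Hoeffding's inequality, a Hamming ball of radius $\#\mathcal I/4$ contains at most a fraction $e^{-\#\mathcal I/8}$ of $\{0,1\}^{\mathcal I}$. A greedy choice thus gives at least $e^{\#\mathcal I/8}$ sequences, any two of which differ in at least $\#\mathcal I/4$ places. For two such sequences, (\ref{ell}) yields
\[
\|Du_\sigma-Du_{\sigma'}\|_{{\bf L}^1(\square_R)}\ge\frac{hn_1}4\prod_{j\ge2}n_jw_j\ge\frac{ch}{\ell_1}\ge c\,\rho(b,h).
\]
Moreover, $u_\sigma-u_{\sigma'}$ has oscillation at least $h$ on $\square_R$. The functions $u_\sigma-f_\sigma(0)$ belong to $S_1(\U_{[0,M]})$ and have the required properties.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorems \ref{main} and \ref{sup}]
For small $\ve$, Lemma \ref{growth} gives $\Theta(C\ve)>C_0$ and $\Theta^\infty(5\ve)>C_0$. The suprema defining these two numbers may then be restricted to sections with $\nu(b,h)\ge C_0$. Proposition \ref{low} and H\"older's inequality bound the entropy from below by $c\,\Theta(C\ve)$ in ${\bf W}^{1,r}$, and by $c\,\Theta^\infty(5\ve)$ in ${\bf L}^\infty$. The stated bounds follow from (\ref{gr}).

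Finally, suppose that $H$ is affine on a segment of length $s>0$ in $\Bb_M$. Let $b$ be a subgradient of $H$ at its midpoint. Then $|b|\le\Lambda$, and $H_b$ vanishes on the segment. For $h\le h_0$, the section $\Sigma(b,h)$ contains the segment and a ball of radius $h/(4\Lambda)$. Hence $\rho(b,h)\ge s$ and $\nu(b,h)\ge cs/h$. Letting $h\to0$ in Proposition \ref{low} produces arbitrarily large $cs$-separated subsets of $S_{1,R}(\U_{[0,M]})$ in ${\bf W}^{1,1}(\square_R)$.
\end{proof}

\section{Hamiltonians without directional convexity}
We compute $\Theta_M$ for a family that contains the counter-example of \cite{BDN}.

\begin{corollary}
Let $H(p)=\sum_{i=1}^dc_i|p_i|^{k_i}$ with $c_i>0$ and $k_i\ge2$, and let $k=\max_ik_i$. Then, as $\ve\to0$,
\[
\mathcal H_\ve\Big(S_{T,R}(\U_{[m,M]})\,\Big|\,{\bf W}^{1,1}(\square_R)\Big)\approx\ve^{-k\kappa},\qquad\kappa=\sum_{i=1}^d\Big(1-\frac1{k_i}\Big).
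\]
\end{corollary}
\begin{proof}
Here the constants may depend on $H$. For $k_i\geq2$ and real $x,y$,
\[
\frac{|x|^{k_i}+|y|^{k_i}}2-\Big|\frac{x+y}2\Big|^{k_i}\ge\Big|\frac{x-y}2\Big|^{k_i}.
\]
By (\ref{jensen}), every section of height $h$ has width at most $Ch^{1/k_i}$ in the $i$-th coordinate direction. So $\nu(b,h)\le Ch^{-\kappa}$, and for $s\le 1$ the condition $\rho(b,h)\ge s$ forces $h\ge cs^k$. Conversely, for small $s$, the section $\Sigma(0,Cs^k)$ has diameter at least $s$ and volume at least $c\prod_is^{k/k_i}$. Hence $\Theta_M(s)\approx s^{-k\kappa}$, and Theorem \ref{main} applies.
\end{proof}

For the Hamiltonian $\frac{27}{256}p_1^4+p_2^2$ of \cite[Section 5]{BDN}, the entropy is of order $\ve^{-5}$. This exceeds the product $\ve^{-3}\cdot\ve^{-1}$ of the two one-dimensional rates. It is smaller than the rate $\ve^{-6}$ that the right-hand side of (\ref{old}) would give. So $\Psi_M$ no longer describes the entropy once (\ref{udc}) is dropped.

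\begin{remark}
Condition (\ref{udc}) is in fact necessary for a uniform BV bound on $DH(D_xu(1,\cdot))$, so the method of \cite{BDN} cannot go beyond it. Let $H\in\mathcal C^1$ be strictly convex and let $p\ne q\in\Bb_M$. Put $\sigma=|p-q|$, $e=(p-q)/\sigma$ and $H_1(s)=H(q+se)$, and let
\[
\beta=H_1'(\sigma)-H_1'(0)=\langle DH(p)-DH(q),e\rangle,\qquad\xi_0=H_1'(\sigma)-\frac{H_1(\sigma)-H_1(0)}\sigma\in(0,\beta).
\]
Take $f(x)=\langle q,x\rangle+\phi(\langle e,x\rangle)$, where $\phi'$ is $\beta$-periodic and equals $\sigma$ on $(0,\xi_0)$ and $0$ on $(\xi_0,\beta)$. The problem reduces to the scalar conservation law with flux $H_1$. Each period contains one centered rarefaction and one shock, and both neighboring rarefactions reach the shock exactly at time $1$. Thus $D_xu(1,\cdot)$ jumps from $p$ to $q$ across parallel hyperplanes at distance $\beta$ from one another. For small $\beta$, the total variation of $DH(D_xu(1,\cdot))$ on $\square_R$ is at least
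\[
c\,\frac{|DH(p)-DH(q)|}{\langle DH(p)-DH(q),e\rangle}.
\]
If $\lambda_M=0$, this quotient is unbounded along a sequence of pairs $p,q$, and along that sequence $\beta\to0$.
\end{remark}

\end{document}
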